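\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frM}{{\mathfrak M}}
\newcommand{\frgl}{{\mathfrak{gl}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\psl}{{\mathfrak{psl}}}
\newcommand{\tg}{{\widetilde{\mathfrak g}}}
\newcommand{\ov}{\overline}
\newcommand{\subo}{_{\bar 0}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\TKK}{TKK}

\begin{document}

\title[A$(n,n)$-graded Lie superalgebras: a short proof]
{A short proof of the classification of A$(n,n)$-graded Lie superalgebras}
\author{Claude}
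\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Benkart, Elduque and
Mart\'{\i}nez, of the A$(n,n)$-graded Lie superalgebras in characteristic zero.
For $n\geq 2$ the coordinate superalgebra is obtained directly from the Jacobi
identity, without the classification in type A$(m,n)$, $m\neq n$.
\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra graded by a finite root system can be recovered, up to its center,
from an algebra of coordinates carried by its root spaces. Berman and Moody
\cite{BM} established this for the simply laced root systems of rank at least
two, and the other reduced systems were treated by Benkart and Zelmanov
\cite{BZ} and by Neher \cite{N}. The same question for the root systems of the
classical simple Lie superalgebras was answered in \cite{BE1}, \cite{BE2},
\cite{BE3} and \cite{MZ}, apart from type A$(n,n)$. That type was settled by
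Benkart, Elduque and Mart\'{\i}nez \cite{BEM}.

Let $\frg=\psl(n+1,n+1)$, $n\geq1$, over a field $\F$ of characteristic zero.
Let $\frh$ be its diagonal Cartan subalgebra and
$\Delta\subseteq\frh^*\setminus\{0\}$ its root system. A \emph{cover} of $\frg$
is a perfect Lie superalgebra $\tg$ with a surjective homomorphism $\tg\to\frg$
whose kernel is central. The Lie algebra
$\frg\subo\cong\frsl_{n+1}\oplus\frsl_{n+1}$ is semisimple, so its central
extensions split and $[\tg\subo,\tg\subo]$ maps isomorphically onto it. We use
this isomorphism to regard $\frg\subo$, and with it $\frh$, as a subalgebra of
every cover.

\begin{definition}[{\cite[Defn.~1.2]{BEM}}]\label{def}
A Lie superalgebra $L$ is \emph{\textup{A}$(n,n)$-graded} if
\begin{enumerate}
\item some cover $\tg$ of $\frg$ is a subsuperalgebra of $L$;
\item $L$ is the sum of its $\frh$-weight spaces $L_\alpha$,
      $\alpha\in\Delta\cup\{0\}$; and
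\item $L_0=\sum_{\alpha\in\Delta}[L_\alpha,L_{-\alpha}]$.
\end{enumerate}
\end{definition}

Two perfect Lie superalgebras are \emph{centrally isogenous} if their quotients
by their centers are isomorphic. The classification in \cite{BEM} says that, up
to central isogeny, the A$(n,n)$-graded Lie superalgebras are the superalgebras
$\frsl_{n+1,n+1}(A)$ with $A$ unital associative if $n\geq2$, and the
Tits-Kantor-Koecher superalgebras of the Jordan superalgebras containing
$\frM_{1,1}(\F)^+$ as a unital subsuperalgebra if $n=1$. Our purpose is to prove
both statements by a shorter route (Theorems \ref{main} and \ref{main1}).

For $n\geq2$, the proof in \cite{BEM} finds the covers of $\frg$ by means of
\cite{IK}, coordinatizes a family of A$(n,n-1)$-graded subsuperalgebras by the
main theorem of \cite{BE3}, identifies their coordinate superalgebras, and
concludes with the theory of Jordan supersystems adapted from \cite{BZ}. The
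theorem of \cite{BE3} rests in turn on highest weight theory, a complete
reducibility theorem, and a computation of invariant bilinear maps. The
extension to Leibniz superalgebras in \cite{HLZ} appeals to the same method, and
we know of no other proof.

None of these results is used here. We check three relations among the root
spaces of $L$, and take for $A$ the set of families of root vectors that are
compatible with the matrix units of $\tg$. No identifications are then needed,
and no signs occur. The one delicate relation concerns $\psl(3,3)$, where the
sum of two odd roots may be an odd root. It follows from the single identity
\eqref{key}.

Several ideas are borrowed. Moving between root spaces by root vectors, and
reading off an associative product from the bracket, is the method of \cite{BM};
see \cite{V} for a related construction for groups. Lemma \ref{compare} is a
direct form of the comparison argument in \cite[Props.~1.5 and 1.8]{BZ}. The
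element of $\frh$ behind \eqref{key} is used in \cite[Lemma~4.2]{BEM} to show
that the center of $\tg$ acts trivially, and a reduction to matrix units occurs
in \cite[Lemma~4.4]{BEM}. Our observation is that \eqref{key} replaces both
appeals to \cite{BE3} in the latter lemma, after which the method of \cite{BM}
applies to all of $L$ at once. For $n=1$ we follow \cite{BEM} in using the
classical Tits-Kantor-Koecher correspondence, which is stated in Section~5. The
gain there is smaller: an $\frsl_2$ argument replaces the Peirce relations, and
no universal superalgebras are required.

All vector spaces are over $\F$. Subsuperalgebras and ideals are $\Z_2$-graded,
$|x|$ is the parity of a homogeneous element $x$, and $1\neq0$ in a unital
superalgebra.

\section{Central extensions}

If a Lie superalgebra $L$ is a sum of weight spaces for a subalgebra $\frh$,
then
\[
L'=\sum_{\alpha\neq0}\bigl(L_\alpha+[L_\alpha,L_{-\alpha}]\bigr)
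\]
is an ideal. Condition (3) of Definition \ref{def} therefore says that the root
spaces generate $L$. As $L_\alpha=[\frh,L_\alpha]$ for $\alpha\neq0$, every
A$(n,n)$-graded Lie superalgebra is perfect. The next lemma (compare
\cite[Lemma~2.4]{BEM}) shows that being A$(n,n)$-graded is invariant under
central isogeny.

\begin{lemma}\label{isogeny}
Let $C$ be a central ideal of a perfect Lie superalgebra $L$. Then $L$ is
\textup{A}$(n,n)$-graded if and only if $L/C$ is.
\end{lemma}

\begin{proof}
Let $L$ be graded, with cover $\tg$. Since $\frg$ is centerless, $C\cap\tg$ maps
to zero in $\frg$. Hence the image of $\tg$ in $L/C$ is a cover of $\frg$, and
conditions (2) and (3) pass to the quotient.

Now let $L/C$ be graded, with cover $\tg$. Let $P\subseteq L$ be the preimage of
$\tg$ and put $S=[P,P]$. Then $P=S+C$, so $S$ is perfect. The kernel $N$ of
$S\to\tg\to\frg$ satisfies $[S,N]\subseteq C$, whence
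$[S,N]=[[S,S],N]\subseteq[S,[S,N]]=0$. Thus $S$ is a cover of $\frg$, and its
copy of $\frh$ maps onto the copy in $\tg$. The bracket induces a surjection of
$\frh$-modules $L/C\otimes L/C\to L$, so $L$ is a sum of weight spaces. Its
nonzero weights are those of $L/C$, because $C\subseteq L_0$. Finally $L=L'+C$,
so $L=[L,L]\subseteq L'$.
\end{proof}

\section{Matrix units and coordinates}

Let $\I$ be a finite set with at least four elements, each having a parity
$|i|\in\Z_2$. Let $L$ be a Lie superalgebra with $\Z_2$-graded subspaces
$L_{ij}$ and elements $e_{ij}\in L_{ij}$ of parity $|i|+|j|$, for $i\neq j$ in
$\I$. In this section we assume:
\begin{itemize}
\item[(M1)] $[L_{ij},L_{jk}]\subseteq L_{ik}$ and $[e_{ij},e_{jk}]=e_{ik}$ for
            distinct $i,j,k$;
\item[(M2)] $[L_{ij},L_{kl}]=0$ whenever $j\neq k$ and $i\neq l$;
\item[(M3)] $[[x,e_{jk}],e_{kj}]=x=[e_{ik},[e_{ki},x]]$ for distinct $i,j,k$ and
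            $x\in L_{ij}$.
\end{itemize}

For $x\in L_{ij}$ and $y\in L_{jk}$ with $i,j,k$ distinct, write $xy=[x,y]$. If
$l$ is a fourth index and $w\in L_{kl}$, then $[x,w]=0$, and the Jacobi identity
reads
\begin{equation}\label{assoc}
(xy)w=x(yw).
\end{equation}
For $x\in L_{ij}$ we also agree that $e_{ii}x=x=xe_{jj}$. Then
\begin{equation}\label{units}
(xe_{jk})e_{kl}=xe_{jl}\quad(k,l\neq i),\qquad
e_{lk}(e_{ki}x)=e_{li}x\quad(k,l\neq j).
\end{equation}
Indeed, for four distinct indices this follows from \eqref{assoc} and (M1), and
the other cases are either trivial or (M3).

Let $A$ be the space of all families $a=(a_{ij})_{i\neq j}$, with
$a_{ij}\in L_{ij}$, such that
\begin{equation}\label{family}
a_{ij}e_{jk}=a_{ik}\quad\text{and}\quad e_{ki}a_{ij}=a_{kj}
\qquad\text{for distinct } i,j,k.
\end{equation}
It is $\Z_2$-graded: $a$ has parity $d$ when each $a_{ij}$ has parity
$d+|i|+|j|$.

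\begin{lemma}\label{evaluation}
For $p\neq q$, the map $A\to L_{pq}$, $a\mapsto a_{pq}$, is bijective.
\end{lemma}

\begin{proof}
A family $a\in A$ with $a_{pq}=x$ must satisfy
\[
a_{ij}=e_{ip}(xe_{qj})\quad(j\neq p),\qquad
a_{ip}=a_{ij}e_{jp}\quad(i,j,p\text{ distinct}),
\]
so the map is injective. Given $x\in L_{pq}$, define $a_{ij}$ for $j\neq p$ by
the first formula. By \eqref{units}, the second relation in \eqref{family} holds
when $j\neq p$. The first holds when $j,k\neq p$: for $i=p$ by \eqref{units},
and then for $i\neq p$ because
\[
(e_{ip}a_{pj})e_{jk}=e_{ip}(a_{pj}e_{jk})=e_{ip}a_{pk}.
\]
For $i\neq p$, it now follows from \eqref{units} that $a_{ip}:=a_{ij}e_{jp}$ is
independent of $j\neq i,p$ and that $a_{ip}e_{pj}=a_{ij}$. So the first relation
always holds. For the remaining case of the second, let $k,i,p$ be distinct and
choose a fourth index $j$. Then
\[
e_{ki}a_{ip}=e_{ki}(a_{ij}e_{jp})=(e_{ki}a_{ij})e_{jp}=a_{kp}.\qedhere
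\]
\end{proof}

\begin{lemma}\label{product}
The rule $(ab)_{ik}=a_{ij}b_{jk}$, for any $j\neq i,k$, makes $A$ a unital
associative superalgebra.
\end{lemma}

\begin{proof}
For distinct $i,j,k,l$, relations \eqref{assoc} and \eqref{family} give
\begin{gather*}
a_{ij}b_{jk}=a_{ij}(e_{jl}b_{lk})=a_{il}b_{lk},\\
(a_{ij}b_{jk})e_{kl}=a_{ij}b_{jl},\qquad e_{li}(a_{ij}b_{jk})=a_{lj}b_{jk}.
\end{gather*}
By the first line $ab$ is well defined, and by the second it lies in $A$. The
product respects parity, it is associative by \eqref{assoc}, and the family
$(e_{ij})$ is its unit.
\end{proof}

\section{A$(n,n)$-graded Lie superalgebras, $n\geq2$}

Index rows and columns by $\I=\{1,\dots,n+1,\ov1,\dots,\ov{n+1}\}$, the barred
indices being odd. Write $i\sim j$ if $|i|=|j|$, and let $E_{ij}$ be the usual
matrix units. We identify $\frh$ with the diagonal matrices whose two blocks
both have trace zero, and let $\varepsilon_i\in\frh^*$ be the $i$th diagonal
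entry. The roots are the $\varepsilon_i-\varepsilon_j$, $i\neq j$. Every linear
relation among the $\varepsilon_i$ whose coefficients add up to zero is a
multiple of
\begin{equation}\label{relation}
\varepsilon_1+\dots+\varepsilon_{n+1}
-\varepsilon_{\ov1}-\dots-\varepsilon_{\ov{n+1}}=0.
\end{equation}

\emph{In this section $n\geq2$.} Then \eqref{relation} involves at least six
indices, so distinct pairs $(i,j)$ give distinct roots.

Let $L$ be A$(n,n)$-graded, with cover $\tg$, and put
$L_{ij}=L_{\varepsilon_i-\varepsilon_j}$. As an $\frh$-submodule of $L$, the
cover $\tg$ is a sum of weight spaces. The kernel of $\tg\to\frg$ has weight
zero, so $\tg_\alpha\to\frg_\alpha$ is bijective for all $\alpha\neq0$. Let
$e_{ij}\in\tg\cap L_{ij}$ be the element over the class of $E_{ij}$. Unless
$(k,l)=(j,i)$, the bracket $[e_{ij},e_{kl}]$ has nonzero weight, and so it is
given by the same formula as $[E_{ij},E_{kl}]$. In particular (M1) holds.

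Put $h_{ij}=[e_{ij},e_{ji}]$. If $i\sim j$, then $h_{ij}$ lies in
$[\tg\subo,\tg\subo]$ and is the element $E_{ii}-E_{jj}$ of $\frh$. If
$i\not\sim j$, then $h_{ij}=h_{ji}$, and expanding $[[e_{ir},e_{rj}],e_{ji}]$ by
the Jacobi identity gives
\begin{equation}\label{h}
h_{ij}=h_{ir}+h_{rj}\qquad(r\sim i\not\sim j,\ r\neq i).
\end{equation}

\begin{lemma}\label{M2}
The spaces $L_{ij}$ satisfy \textup{(M2)}.
\end{lemma}

\begin{proof}
Let $j\neq k$ and $i\neq l$. If $[L_{ij},L_{kl}]\neq0$, then
$\varepsilon_i-\varepsilon_j+\varepsilon_k-\varepsilon_l
=\varepsilon_p-\varepsilon_q$ for some $p,q$, possibly equal. No terms cancel on
the left, so this relation is a nonzero multiple of \eqref{relation}. Hence
$n=2$, and $\{i,k,q\}$ and $\{j,l,p\}$ are the two parity classes. This proves
(M2) except when $i,j,k,l$ are distinct and $i\sim k\not\sim j\sim l$.

Now take any indices with $i\sim k\not\sim j\sim l$. Choose $r\sim i$ and
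$s\sim j$ with $r\neq i,k$ and $s\neq j,l$. Two applications of \eqref{h} give
$h_{is}-h_{rj}=h_{ir}+h_{sj}$, an element of $\frh$ that acts on $L_{ij}$ as
multiplication by $2$. By the first paragraph, $e_{is}$ and $e_{rj}$ commute
with $L_{ij}$. So for $x\in L_{ij}$,
\begin{equation}\label{key}
2x=[e_{is},[e_{si},x]]-[e_{rj},[e_{jr},x]]
\ \in\ [e_{is},L_{sj}]+[e_{rj},L_{ir}].
\end{equation}
Again by the first paragraph, $L_{kl}$ commutes with $L_{sj}$ and $L_{ir}$.
Therefore \emph{any $y\in L_{kl}$ that commutes with $e_{is}$ and $e_{rj}$
commutes with $L_{ij}$.}

Taking $y=e_{kl}$ gives $[e_{kl},L_{ij}]=0$. This holds for all indices with
$i\sim k\not\sim j\sim l$, so it also gives
$[e_{is},L_{kl}]=0=[e_{rj},L_{kl}]$. The statement in italics thus applies to
every $y\in L_{kl}$.
\end{proof}

\begin{lemma}\label{M3}
The elements $e_{ij}$ satisfy \textup{(M3)}.
\end{lemma}

\begin{proof}
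Let $x\in L_{ij}$ and $k\neq i,j$. By (M2), $x$ commutes with $e_{kj}$ and
$e_{ik}$, so the claim is that $[x,h_{jk}]=x=[h_{ik},x]$. If $k\sim j$, the
first equality holds because $h_{jk}=E_{jj}-E_{kk}\in\frh$. If $k\not\sim j$,
choose $l\sim j$ with $l\neq i,j$. Then $h_{jk}=h_{jl}+h_{lk}$ by \eqref{h}, and
$[x,h_{lk}]=0$ by (M2), so $[x,h_{jk}]=[x,h_{jl}]=x$. The second equality is
proved in the same way, with $l\sim i$.
\end{proof}

For any unital associative superalgebra $A$, set
\[
\frsl_{n+1,n+1}(A)=[\frgl(n+1,n+1)\otimes A,\ \frgl(n+1,n+1)\otimes A].
\]
The map $E_{ij}\otimes a\mapsto(-1)^{|a||j|}aE_{ij}$ identifies the graded
tensor product with the matrices over $A$ under the ordinary matrix product,
where $aE_{ij}$ has parity $|a|+|i|+|j|$. The superalgebra
$K=\frsl_{n+1,n+1}(A)$ contains the cover $\frsl(n+1,n+1)$ of $\frg$. It is the
sum of the root spaces $AE_{ij}$, $i\neq j$, and of the space $K_0$ spanned by
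all $[aE_{ij},bE_{ji}]$. The brackets with $i=j$ are redundant, since for any
$j\neq i$,
\[
[aE_{ii},bE_{ii}]=[aE_{ij},bE_{ji}]-(-1)^{|a||b|}[baE_{ij},E_{ji}].
\]
Hence $K$ is A$(n,n)$-graded.

By Lemmas \ref{M2} and \ref{M3}, Section 3 attaches a unital associative
superalgebra $A$ to $L$.

\begin{lemma}\label{compare}
For this $A$ and $K=\frsl_{n+1,n+1}(A)$, we have $L/Z(L)\cong K/Z(K)$.
\end{lemma}

\begin{proof}
For $\alpha=\varepsilon_i-\varepsilon_j\in\Delta$, put
\[
G_\alpha=G_{ij}=\{(a_{ij},aE_{ij})\mid a\in A\}\subseteq L\oplus K.
\]
Put $G_\alpha=0$ for all other $\alpha\neq0$, and
$G_0=\sum_{\alpha\in\Delta}[G_\alpha,G_{-\alpha}]$. Lemma \ref{product} gives
$[G_{ik},G_{kj}]=G_{ij}$ for distinct $i,j,k$. With (M2), this shows that
$[G_\alpha,G_\beta]\subseteq G_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and
$\alpha+\beta$ are nonzero. By the Jacobi identity,
$[[G_\alpha,G_{-\alpha}],G_\beta]\subseteq G_\beta$ for all roots
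$\beta\neq\pm\alpha$. The same then holds for
$\beta=\pm\alpha=\varepsilon_i-\varepsilon_j$, because $G_{ij}=[G_{ik},G_{kj}]$.
So $G=G_0\oplus\bigoplus_{\alpha\in\Delta}G_\alpha$ is a subsuperalgebra of
$L\oplus K$.

By Lemma \ref{evaluation}, the two projections map $G_\alpha$ bijectively onto
$L_\alpha$ and $K_\alpha$ for each root $\alpha$. Hence they map $G$ onto $L$
and onto $K$. Let $(u,v)\in G$ with $u\in Z(L)$. Then $u\in L_0$, so
$(u,v)\in G_0$. For each root $\alpha$, the subspace $[(u,v),G_\alpha]$ of
$G_\alpha$ projects to zero in $L$, and so it is zero. Thus $v$ commutes with
all root spaces of $K$, that is, $v\in Z(K)$. In the same way, $v\in Z(K)$
implies $u\in Z(L)$. The surjections $G\to L/Z(L)$ and $G\to K/Z(K)$ therefore
have the same kernel.
\end{proof}

We have reached the first half of the classification \cite[Thm.~4.7]{BEM}.

\begin{theorem}\label{main}
Let $n\geq2$. A Lie superalgebra over a field of characteristic zero is
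\textup{A}$(n,n)$-graded if and only if it is centrally isogenous to
$\frsl_{n+1,n+1}(A)$ for some unital associative superalgebra $A$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{compare}. Sufficiency follows from Lemma \ref{isogeny},
since $\frsl_{n+1,n+1}(A)$ is A$(n,n)$-graded.
\end{proof}

\begin{remark}
Suppose instead that $L$ is graded by the roots of a subsuperalgebra
$\frsl(m+1,n+1)$, where $m\neq n$ and $m+n\geq2$. There is then no analogue of
\eqref{relation}, and every $h_{ij}$ lies in the Cartan subalgebra. So (M2) and
(M3) follow from the weights alone, and the proof of Lemma \ref{compare} shows
that $L$ is centrally isogenous to $\frsl_{m+1,n+1}(A)$. This recovers the
statement from \cite[Cor.~3.12]{BE3} on which the original proof of Theorem
\ref{main} depends.
\end{remark}

\section{A$(1,1)$-graded Lie superalgebras}

Let $T$ be a Lie superalgebra with an even $\frsl_2$-triple $(e,h,f)$, and let
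$T(i)$ be the eigenspace of $\ad h$ for the eigenvalue $2i$. Call $T$
\emph{short} if $T=T(-1)\oplus T(0)\oplus T(1)$ and $T(0)=[T(1),T(-1)]$. A short
superalgebra is perfect. We use the Tits-Kantor-Koecher correspondence in the
following form. See \cite{T} and \cite[1.10--1.14]{BZ} for algebras, and
\cite{K}, \cite[Sec.~5]{CK}, \cite[Sec.~4]{BC} and \cite[Sec.~12.1]{MMZ} for
superalgebras.

\medskip
\noindent\textbf{(T1)}\quad For a unital Jordan superalgebra $J$, the Lie
superalgebra $\TKK(J)=\ov J\oplus[J,\ov J]\oplus J$, where $\ov J$ is a copy of
$J$, is centerless. It is short for the triple $(1,[1,\ov1],\ov1)$, with $J$ in
degree $1$ and $\ov J$ in degree $-1$, and
\begin{align*}
[[a,\ov b],c]&=2\bigl((a\cdot b)\cdot c+a\cdot(b\cdot c)
               -(-1)^{|a||b|}b\cdot(a\cdot c)\bigr),\\
[[a,\ov b],\ov c]&=2\,\ov{\bigl(-(a\cdot b)\cdot c+a\cdot(b\cdot c)
               -(-1)^{|a||b|}b\cdot(a\cdot c)\bigr)}.
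\end{align*}

\noindent\textbf{(T2)}\quad If $T$ is short, then $T(1)$ is a Jordan
superalgebra with unit $e$ under $x\cdot y=\frac12[[x,f],y]$, and there is an
isomorphism $T/Z(T)\cong\TKK(T(1))$ that matches the two triples.
\medskip

Now let $\frg=\psl(2,2)$. In $\frg\subo$, and hence in every cover, we have two
commuting $\frsl_2$-triples $(e_i,h_i,f_i)$, given by $e_1=E_{12}$, $f_1=E_{21}$,
$e_2=E_{\ov1\,\ov2}$ and $f_2=E_{\ov2\,\ov1}$. Let $(e,h,f)$ be their sum. If we
record a weight by its values on $h_1$ and $h_2$, the roots are $(\pm2,0)$,
$(0,\pm2)$ and $(\pm1,\pm1)$. In terms of absolute values,
\begin{equation}\label{roots}
\Delta\cup\{0\}=\bigl\{(p,q)\in\Z^2 \bigm| |p|+|q|\in\{0,2\}\bigr\}.
\end{equation}

Let $\frM=\frM_{1,1}(\F)$ be the superalgebra of $2\times2$ matrices whose even
part is the diagonal. Let $\frM^+$ be the Jordan superalgebra on $\frM$ with
product $X\cdot Y=\frac12\bigl(XY+(-1)^{|X||Y|}YX\bigr)$. With the indices
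ordered as $1,\ov1,2,\ov2$, the superalgebra $\frgl(2,2)$ consists of the
$2\times2$ block matrices over $\frM$, and
$e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
$f=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The space
$\frg(1)$ is the upper right block, and
\begin{equation}\label{block}
\tfrac12\Bigl[\Bigl[
\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right),f\Bigr],
\left(\begin{smallmatrix}0&Y\\0&0\end{smallmatrix}\right)\Bigr]
=\tfrac12\Bigl[\left(\begin{smallmatrix}X&0\\0&-X\end{smallmatrix}\right),
\left(\begin{smallmatrix}0&Y\\0&0\end{smallmatrix}\right)\Bigr]
=\left(\begin{smallmatrix}0&X\cdot Y\\0&0\end{smallmatrix}\right).
\end{equation}

Let $L$ be A$(1,1)$-graded, with cover $\tg$. By \eqref{roots},
$L=L(-1)\oplus L(0)\oplus L(1)$. The ideal $L(-1)+[L(1),L(-1)]+L(1)$ contains
$h_1$ and $h_2$, so it contains every root space and equals $L$. Thus $L$ is
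short, and by (T2) it is centrally isogenous to $\TKK(J)$ for $J=L(1)$. The
unital subsuperalgebra $\tg(1)$ of $J$ maps isomorphically onto $\frg(1)$, which
is $\frM^+$ by \eqref{block}. The case $L=\frg$ shows that
$\frg\cong\TKK(\frM^+)$, with matching triples. This proves necessity in the
second half of the classification \cite[Thm.~5.6]{BEM}.

\begin{theorem}\label{main1}
A Lie superalgebra over a field of characteristic zero is
\textup{A}$(1,1)$-graded if and only if it is centrally isogenous to $\TKK(J)$
for some Jordan superalgebra $J$ that has $\frM_{1,1}(\F)^+$ as a unital
subsuperalgebra.
\end{theorem}

\begin{proof}
Given such a $J$, it suffices by Lemma \ref{isogeny} to show that $T=\TKK(J)$ is
A$(1,1)$-graded. By (T1), $S=\ov\frM\oplus[\frM,\ov\frM]\oplus\frM$ is a
subsuperalgebra of $T$. It is short for the triple of $T$, and $S(1)=\frM^+$. By
(T2), $S/Z(S)\cong\TKK(\frM^+)\cong\frg$, so $S$ is a cover of $\frg$. The
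triple of $T$ lies in $[S\subo,S\subo]$ and maps to $(e,h,f)$, so under our
identification it is $(e,h,f)$. In particular $e_i\in T(1)$ and $f_i\in T(-1)$.

Let $H=\ad h_i$ and $v\in T(1)$. Then $[e_i,v]=0$ and $(\ad f_i)^3v=0$, so the
$\frsl_2$ relations give
\[
0=(\ad e_i)^3(\ad f_i)^3v=6H(H-1)(H-2)v.
\]
Hence $T(1)$ is spanned by weight vectors with weights in $\Z^2$. By symmetry so
is $T(-1)$, and therefore so is $T$. The automorphism
$\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i)$ of $T$ negates $h_i$ and fixes
$h_{3-i}$. So if $(p,q)$ is a weight of $T$, then so is $(|p|,|q|)$. Thus
$|p|+|q|$ is an eigenvalue of $\ad h$, and $(p,q)\in\Delta\cup\{0\}$ by
\eqref{roots}. This is condition (2). Condition (3) holds because $T$ is
generated by $T(1)$ and $T(-1)$, which are sums of root spaces.
\end{proof}

\end{document}
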